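\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{\bf Control variates for arbitrary deterministic sweeps:\\ a necessary and sufficient condition\\ for the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berg, Zhu and Clayton proved a central limit theorem for control variate estimators along a cyclic sweep of Markov kernels, assuming geometric drift. We replace drift by a necessary and sufficient condition, and allow schedules with no periodicity. For kernels satisfying a sector condition, which include Gibbs and lazy Metropolis--Hastings kernels, the estimators are asymptotically normal if and only if the integrand satisfies the Kipnis--Varadhan condition for the random sweep. No irreducibility, mixing rate or spectral gap is assumed. The schedule need only have uniformly square integrable waiting times. The theorem covers compact families of kernels, and in that class a bounded mean square waiting time is not enough. The optimal weights can be estimated at no asymptotic cost. We also give explicit optimal weights for a class of control variates for reversible kernels, and show that Rao-Blackwellization improves a stationary Gibbs sampler at every sample size and in every scan order.
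\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) estimates an integral $\pi(g)=\int\pi(dx)g(x)$ by an average
\[
S_M/M=M^{-1}\sum_{t=0}^{M-1}g(X_t)
\]
along a chain that preserves $\pi$. The accuracy of the average is usually measured by the variance in a central limit theorem (CLT). A control variate lowers this variance by subtracting a weighted sum of terms with mean zero.

\citet{DK} found optimal weights for reversible, time-homogeneous chains. Many samplers instead apply several kernels in turn, and so have neither property. For a cyclic sweep of $K$ kernels, Theorem 1 of \citet{BZC} gives a CLT for control variate estimators and identifies the optimal weights. It assumes irreducibility, aperiodicity, and geometric drift with square integrable drift functions that dominate $g$.

Later work on sweeps also relies on a rate of convergence. \citet{CLM} and \citet{KJQ} obtain CLTs for square integrable functions of Gibbs and component-wise samplers with a spectral gap. \citet{LQ} prove a strong invariance principle for cyclic samplers under ergodicity and moment conditions. For a single reversible kernel no rate is needed: the condition $g\in H_{-1}$ of \citet{KV} is sufficient, and \citet{BRZ} recently proved that it is necessary for square integrable $g$ and irreducible aperiodic chains.

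We prove a theorem of this exact kind for deterministic schedules. The kernels may be used in any order, subject to a second moment condition on the time needed to use all of the basic ones. Under a sector condition on the individual kernels, the control variate estimators satisfy a CLT precisely when $g\in H_{-1}$. This criterion does not involve the schedule. The main difficulty is that a nonperiodic schedule has no homogeneous subchain, while the series that defines the Poisson solution need not converge. We construct approximate solutions that depend on only finitely many future entries of the schedule.

Section~\ref{sec:basics} sets out notation. Section~\ref{sec:results} contains the assumptions and results, and Section~\ref{sec:comp} compares them with earlier work. Examples are in Section~\ref{sec:ex}, and Section~\ref{sec:disc} discusses what remains open. Proofs are in the appendices.

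\section{MCMC basics and notation}\label{sec:basics}

\subsection{Samplers and schedules}

Let $\pi$ be a probability measure on a complete separable metric space $X$. Write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\pi)$. Let $\Pi_k$, $k\in\cK$, be $\pi$-stationary kernels, where $\cK\supset\{1,\dots,K\}$. We call $\Pi_1,\dots,\Pi_K$ the \emph{basic} kernels and write $Q=K^{-1}\sum_{j=1}^K\Pi_j$ for their random sweep. The main case is $\cK=\{1,\dots,K\}$. A larger set allows extra moves, such as updates along other directions.

A \emph{schedule} is a nonrandom sequence $k_0,k_1,\dots$ in $\cK$. The chain draws $X_{t+1}$ from $\Pi_{(t)}(X_t,\cdot)$, where $\Pi_{(t)}=\Pi_{k_t}$. The \emph{waiting time} at $t$ is
\[
w_t=\min\big\{n:\{k_t,\dots,k_{t+n-1}\}\supset\{1,\dots,K\}\big\}.
\]
The cyclic sweep has $w_t=K$.

Expectations and variances refer to $X_0\sim\pi$ unless stated otherwise. An initial law is \emph{admissible} if the mass of the $\pi$-singular part of the law of $X_t$ tends to zero. Every initial law is admissible if the chain converges to $\pi$ in total variation from every point. The same is true for a coordinatewise Gibbs sampler with a positive density, provided every coordinate is eventually updated.

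\subsection{Gibbs kernels and the space $H_{-1}$}

A Gibbs kernel is a regular conditional distribution of $\pi$, and so acts on $L^2$ as an orthogonal projection. For general kernels put
\[
|v|_k^2=\|v\|^2-\|\Pi_kv\|^2,\qquad \cE(v)=K^{-1}\sum_{j=1}^K|v|_j^2 .
\]
Let $H_{-1}$ be the set of $r\in L^2$ for which
\[
\|r\|_{-1}=\sup\{\ip ru:u\in L^2,\ \cE(u)\le1\}
\]
is finite. Such functions satisfy $\pi(r)=0$ and $\|r\|\le\|r\|_{-1}$. For Gibbs kernels $\cE(u)=\ip u{(I-Q)u}$, so $H_{-1}$ consists of the centered functions with finite asymptotic variance under the random sweep. Membership of a vector valued function in a space is understood coordinatewise.

\subsection{Control variates}

Let $g:X\to\mathbb R^d$ be measurable. We absorb the target value into $g$, so that $S_M/M$ is the estimation error. Given basis functions $f_k:X\to\mathbb R^p$, write $f_{(t)}=f_{k_t}$ and
\[
N_M=\sum_{t=0}^{M-1}\{f_{(t)}(X_{t+1})-\Pi_{(t)}f_{(t)}(X_t)\},\qquad S_M^C=S_M-C^TN_M,
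\]
where $C$ is a $p\times d$ matrix. The choice $f_k=f$ gives the fixed weight scheme of \citet{BZC}. Placing $f$ in the $k$th of $K$ blocks of $f_k$, with zeros elsewhere, gives their general scheme, with a separate weight for each kernel. In both cases their sums differ from $S_M^C$ only by terms in $f(X_0)$ and $f(X_M)$.

Let $Y_M$ be the column vector $(S_M,N_M)$. When it is square integrable, write
\[
\Gamma_M=M^{-1}E(Y_MY_M^T)=\begin{pmatrix}\Sigma_M&V_M^T\\V_M&U_M\end{pmatrix}.
\]
Without periodicity these matrices need not converge. For a bounded sequence $G_M$, we write $\zeta_M\approx N(0,G_M)$ if $\zeta_M\overset d\to N(0,G)$ along every subsequence on which $G_M\to G$. Equivalently, the difference of the characteristic functions tends to zero pointwise.

\section{Assumptions and variance reduction results}\label{sec:results}

\subsection{Assumptions}

\begin{enumerate}[label=(A.\arabic*)]
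\item\label{erg} (Ergodicity) If $v\in L^2$ and $\Pi_jv=v$ for $j=1,\dots,K$, then $v$ is constant.
\item\label{sec} (Sector condition) There is $A\ge1$ such that, for all $k\in\cK$ and $u,v\in L^2$,
\[
|\ip u{v-\Pi_kv}|\le A\,\cE(u)^{1/2}|v|_k .
\]
\item\label{cpt} (Compactness) For each $v\in L^2$, the set $\{v-\Pi_kv:k\in\cK\}$ is relatively compact in $H_{-1}$.
\item\label{ui} (Waiting times) $\displaystyle\lim_{L\to\infty}\sup_M M^{-1}\sum_{t<M}w_t^2\,I(w_t>L)=0$.
\item\label{bas} (Basis) The set $\{f_k:k\in\cK\}$ is relatively compact in $L^2$, and each $\Pi_k|f_k|$ is finite everywhere.
\end{enumerate}

Suppose $\cK=\{1,\dots,K\}$. Then \ref{cpt} follows from \ref{sec}, and the compactness in \ref{bas} just means $f_k\in L^2$. Assumption \ref{sec} holds for reversible kernels with spectrum in $[-1+\delta,1]$. Indeed $0\le I-\Pi_k\le\delta^{-1}(I-\Pi_k^2)$, so the Cauchy--Schwarz inequality gives \ref{sec} with $A=K^{1/2}/\delta$. This covers Gibbs kernels, positive semidefinite reversible kernels, and Metropolis--Hastings kernels with holding probability bounded away from zero.

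Assumption \ref{ui} holds whenever $w_t$ is bounded, as for cyclic sweeps, back-and-forth sweeps and any sequence of permutations. By the ergodic theorem, it also holds for almost every realization of a random sweep. It implies
\[
W=\sup_MM^{-1}\sum_{t<M}w_t^2<\infty .
\]

In general \ref{sec} gives $\cE(u)/2\le\ip u{(I-Q)u}\le A\cE(u)$, where the first inequality uses $2\ip u{u-\Pi_ku}=|u|_k^2+\|u-\Pi_ku\|^2$. Thus $g\in H_{-1}$ is the Kipnis--Varadhan condition for $Q$.

\subsection{Results}

We begin with the substitute for a solution of the Poisson equation.

\begin{prop}\label{prop:pois}
Assume \ref{erg}--\ref{ui}, and let $g\in H_{-1}$ and $\epsilon>0$. There are functions $u_t$, forming a relatively compact subset of $L^2$, and numbers $\delta_t\ge0$ with $\sum_{t<M}\delta_t\le\epsilon M$ for all $M$, such that the residuals $r_t=g-u_t+\Pi_{(t)}u_{t+1}$ satisfy
\[
E\max_{a\le m<b}\Big|\sum_{t=a}^mr_t(X_t)\Big|^2\le\sum_{t=a}^{b-1}\delta_t\qquad(0\le a<b).
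\]
For some $D$, the function $u_t$ is determined by $(k_t,\dots,k_{t+D})$ through a rule that does not depend on $t$.
\end{prop}

Our main result makes no integrability assumption on $g$.

\begin{thm}\label{thm:main}
Assume \ref{erg}--\ref{bas}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $g\in H_{-1}$.
\item For some $C$, the sequence $M^{-1/2}S_M^C$ is tight when $X_0\sim\pi$.
\item $g\in L^2$, the sequence $\Gamma_M$ is bounded, and $M^{-1/2}Y_M\approx N(0,\Gamma_M)$ for every admissible initial law.
\end{enumerate}
When they hold, $M^{-1/2}S_M^C\approx N(0,\Sigma_{M,C})$ for every $C$, where
\[
\Sigma_{M,C}=\Sigma_M+C^TU_MC-C^TV_M-V_M^TC .
\]
This matrix is minimized in the positive semidefinite order at $\tilde C_M=U_M^\dagger V_M$, with $\dagger$ denoting the pseudoinverse. For scalar $g$,
\begin{equation}\label{eq:two}
A^{-2}\|g\|_{-1}^2\le\liminf_M\Sigma_M\le\sup_M\Sigma_M\le144(A+2)^2W\|g\|_{-1}^2 .
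\end{equation}
If also $\cK$ is finite and every finite word has a limiting frequency in the schedule, then $\Gamma_M$ converges to some $\Gamma$. In that case, for every admissible initial law, $(M^{-1/2}Y_{\lfloor Ms\rfloor})_{0\le s\le1}$ converges weakly to a Brownian motion with covariance $\Gamma$.
\end{thm}

The last statement applies to every periodic schedule, and conditionally on almost every realization of a random sweep or of a sweep by independent random permutations.

\begin{cor}\label{cor:sol}
Assume \ref{erg}--\ref{cpt}, and start from $\pi$. If $M^{-1/2}S_M$ is tight for one schedule satisfying \ref{ui}, or for the homogeneous chain with kernel $Q$, then it is asymptotically normal for all of these chains. This happens for every centered $g\in L^2$ if and only if $\ip u{(I-Q)u}\ge c\var_\pi(u)$ for some $c>0$ and all $u\in L^2$.
\end{cor}

The order of the moment in \ref{ui} cannot be lowered, and uniform integrability cannot be replaced by boundedness.

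\begin{prop}\label{prop:sharp}
There are a family of Gibbs kernels for the standard bivariate normal law satisfying \ref{erg}--\ref{cpt}, a function $g\in H_{-1}$, and a schedule with $W<\infty$, such that $M^{-1/2}S_M$ has a subsequential limit that is not normal.
\end{prop}

The family used here is infinite; see Section~\ref{sec:disc}.

The matrix $V_M$ generally involves autocovariances at all lags. For reversible kernels, a suitable choice of basis removes this dependence. The next result uses none of \ref{erg}--\ref{bas}.

\begin{thm}\label{thm:finite}
Let the kernels be reversible, and let the schedule and $M\ge1$ be arbitrary. Let $g,\phi,f_k\in L^2$, with $f_k+\Pi_kf_k=\phi$ for every $k$. Then
\begin{equation}\label{eq:UV}
V_M=\pi(\phi g^T)-M^{-1}E\{\phi(X_0)S_M^T\},\qquad
U_M=M^{-1}\sum_{t<M}\pi\{\phi(2f_{(t)}-\phi)^T\}.
\end{equation}
If $\phi=g$ and the kernels are positive semidefinite, then
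\[
R_M=\sum_{t<M}\{\Pi_{(t)}f_{(t)}(X_t)+\Pi_{(t)}f_{(t)}(X_{t+1})\}
\]
has the same mean as $S_M$, and $\var(R_M)\le\var(S_M)$. For Gibbs kernels $R_M$ is the Rao-Blackwellized sum $\sum_{t<M}\Pi_{(t)}g(X_t)$, and
\begin{equation}\label{eq:RB}
\var(S_M)-\var(R_M)=\sum_{t<M}E\big[\{\Pi_{(t)}g(X_t)-g(X_M)\}\{\Pi_{(t)}g(X_t)-g(X_M)\}^T\big].
\end{equation}
\end{thm}

When Theorem~\ref{thm:main}(c) holds, \eqref{eq:UV} gives $V_M=\pi(\phi g^T)+O(M^{-1/2})$, whatever the schedule.

\subsection{Estimating the optimal weights}

Divide $\{0,\dots,M-1\}$ into consecutive batches $J$ of length $\ell=\ell_M$, the last possibly shorter. Let $Y_J$ be the sum of the terms of $Y_M$ with index in $J$, and put
\[
\hat Y_J=Y_J-|J|(S_M/M,0),\qquad \hat\Gamma_M=M^{-1}\sum_J\hat Y_J\hat Y_J^T .
\]
This matrix does not depend on the unknown target value. Let $\hat U_M,\hat V_M$ be its blocks, and let $\hat C_M=\hat U_M^\dagger\hat V_M$.

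\begin{cor}\label{cor:est}
Assume \ref{erg}--\ref{bas} and $g\in H_{-1}$, and let $\ell\to\infty$ and $\ell/M\to0$. For every admissible initial law, $\hat\Gamma_M-\Gamma_M\to0$ in probability. If the smallest eigenvalue of $U_M$ has positive lower limit, then
\[
M^{-1/2}S_M^{\hat C_M}\approx N(0,\Sigma_M-V_M^TU_M^\dagger V_M).
\]
In the setting of \eqref{eq:UV}, the same limit holds with the estimates
\[
\hat U_M=M^{-1}\sum_{t<M}\phi(X_t)\{2f_{(t)}(X_t)-\phi(X_t)\}^T,\qquad
\hat V_M=M^{-1}\sum_{t<M}\phi(X_t)\{g(X_t)-S_M/M\}^T,
\]
which require no batch length.
\end{cor}

\section{Theoretical comparisons}\label{sec:comp}

\subsection{Comparison to \citet{BZC}}

Consider the cyclic sweep with a separate weight for each kernel. Then $U_M$ is block diagonal, and the $k$th block of $V_M$ is
\[
M^{-1}\sum_{t<M:\,k_t=k}\pi\{fh_{t+1}^T-(\Pi_kf)(\Pi_kh_{t+1})^T\},\qquad
h_t(X_t)=E\Big\{\sum_{s=t}^{M-1}g(X_s)\,\Big|\,X_t\Big\}.
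\]
If their Poisson series converge in $L^2$, the blocks of $U_M$ and $V_M$ tend to their $U_k/K$ and $V_k/K$. Theorem~\ref{thm:main} shows that these limits exist for every $g\in H_{-1}$.

Their theorem also permits kernels that violate \ref{sec}, and our argument covers that case too. For finite $\cK$, the proofs of (c), the functional limit and Corollary~\ref{cor:est} use \ref{erg}--\ref{ui} only through Proposition~\ref{prop:pois} and the law of large numbers in Lemma~\ref{lem:lln}. Under their hypotheses, their Proposition 1 supplies periodic $u_t\in L^2$ with $r_t=0$. Harris ergodicity supplies the law of large numbers and makes every initial law admissible. So their CLT is recovered, with a functional version and with estimated weights.

For Gibbs kernels, $f_k=\phi-\Pi_k\phi/2$ solves the equation in Theorem~\ref{thm:finite} and gives the fixed weight control variate with basis $\phi$. Thus \eqref{eq:UV} extends the explicit weight in their Corollary 1 to reversible kernels. Identity \eqref{eq:RB} is an exact version of their asymptotic Corollary 2. The classical finite sample comparison of \citet{LWK} concerns two components and an integrand depending on one of them.

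\subsection{Comparison to other central limit theorems}

For a periodic schedule, parts of Theorem~\ref{thm:main} are close to known results. Products of projections have numerical range in a Stolz region \citep{DD}, so the sector theory of \citet{Var} can be applied to a Gibbs sampler observed once per sweep. For an irreducible aperiodic homogeneous chain, tightness is equivalent to the CLT \citep{Chen,BRZ}. The last assertion of Corollary~\ref{cor:sol} is due to \citet{CL} for a single reversible kernel. All of these results use time homogeneity.

The standard CLTs for inhomogeneous chains require bounds on a contraction coefficient \citep{SV} or a maximal correlation \citep{Pel}. In Section~\ref{sec:path} both quantities equal one over any fixed number of steps, yet Theorem~\ref{thm:main} gives the exact threshold for the CLT.

Several ideas in the proofs have earlier sources. Lemma~\ref{lem:max} uses the forward--backward martingale method of \citet{LZ}. The finite horizon recursion \eqref{eq:rec} appears in \citet{SV}. Taking convex combinations of weakly convergent residuals is a device of homogeneous Kipnis--Varadhan theory \citep[Chapter 2]{KLO}. Conditional characteristic functions are used as approximate Poisson solutions by \citet{BRZ}. The telescoping in Lemma~\ref{lem:tel} is of the kind used to compare spectral gaps in \citet{KJQ}.

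\section{Examples}\label{sec:ex}

\subsection{A Gibbs sampler with polynomial tails}\label{sec:path}

Let $X=\{0,1,\dots\}$ and $\pi(n)\propto(n+1)^{-\beta}$ with $\beta>1$, and let $K\ge2$. The kernel $\Pi_k$ resamples within each pair $\{n,n+1\}$ with $n\equiv k \pmod K$, and fixes all other points. The jumps are bounded and the tails are polynomial, so no periodic sweep is geometrically ergodic. Here
\[
\cE(u)=K^{-1}\sum_nc_n\{u(n+1)-u(n)\}^2,\qquad c_n=\frac{\pi(n)\pi(n+1)}{\pi(n)+\pi(n+1)} .
\]
For centered $g$, summation by parts gives $\|g\|_{-1}^2=K\sum_nc_n^{-1}\{\sum_{i>n}\pi(i)g(i)\}^2$. Take $g(n)$ to be $n^\gamma$ minus its mean, with $0<\gamma<\beta-1$. The terms of the series have order $n^{2\gamma+2-\beta}$. Hence, for any schedule satisfying \ref{ui}, the CLT holds if and only if $\beta>2\gamma+3$.

\subsection{Ising model}

Let $\Pi_k$ be a reversible update that flips spin $k$ with probability $a_k(x)$, and let $x^k$ be the flipped configuration. Write $G_k$ for the Gibbs update at that site and $\kappa_k(x)=a_k(x)+a_k(x^k)$. Then $\Pi_k=I-\kappa_k(I-G_k)$. If $\kappa_k<2$, the equation in Theorem~\ref{thm:finite} is solved by
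\[
f_k=\tfrac12G_k\phi+(2-\kappa_k)^{-1}(\phi-G_k\phi).
\]
The Metropolis updates in \citet{BZC} have $\kappa_k\le1.8$. With this basis, the optimal weights for their raster sweep can therefore be estimated without autocovariances.

\section{Conclusions and discussion}\label{sec:disc}

For Gibbs and lazy Metropolis--Hastings updates, the existence of a CLT depends only on the basic kernels and the integrand, as long as the schedule satisfies \ref{ui}. Whenever the CLT holds, optimal control variate weights are available at no further cost in assumptions on $g$.

Some restriction like \ref{sec} is needed for the comparison with the random sweep, even for reversible kernels. On $\{-1,1\}$, let $\Pi_1$ and $\Pi_2$ change the sign and let $\Pi_3=I$. Then $Q$ has a spectral gap, but for $g(x)=x$ the cyclic sweep gives $S_{3n}=nX_0$.

Two questions are not settled here. Proposition~\ref{prop:sharp} shows that the exponent in \ref{ui} is optimal over the families covered by Theorem~\ref{thm:main}, but we do not determine the best exponent for a given finite number of kernels. We also do not treat initial laws that are not admissible.

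\appendix

\section{Proofs of Lemmas}

Assume \ref{erg} and \ref{sec}, and that every $w_t$ is finite. By \ref{sec},
\begin{equation}\label{eq:flux}
\|v-\Pi_kv\|\le\|v-\Pi_kv\|_{-1}\le A|v|_k\le A\|v\| .
\end{equation}
We have $\cE(u)=\ip u{\Lambda u}$ with $\Lambda=K^{-1}\sum_{j=1}^K(I-\Pi_j^*\Pi_j)$. By \eqref{eq:flux} and \ref{erg}, the null space of $\Lambda$ consists of the constants. The spectral theorem now gives the following facts.
\begin{itemize}
\item $H_{-1}=\Lambda^{1/2}L^2$ is a Hilbert space, dense among the centered functions in $L^2$.
\item $\Lambda L^2$ is dense in $H_{-1}$, and $\ip{\Lambda u}r_{-1}=\ip ur$ for $r\in H_{-1}$.
\end{itemize}
For a nonnegative sequence $y$, put $y_t^*=\sup_{n\ge1}n^{-1}\sum_{i=t}^{t+n-1}y_i$. We use the maximal inequality $\sum_t(y_t^*)^2\le4\sum_ty_t^2$ of \citet{HL}.

\begin{lem}\label{lem:tel}
Let $v_t$, $t\ge a$, be real or complex functions in $L^2$. Put $d_t=\|v_t-\Pi_{(t)}v_{t+1}\|$ and $e_t=|v_{t+1}|_{k_t}$. Then
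\[
\cE(v_t)^{1/2}\le w_t\{d_t^*+(A+1)e_t^*\}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:flux}, applied to real and imaginary parts, $\|v_i-v_{i+1}\|\le d_i+Ae_i$. Given $j\le K$, choose $s\in[t,t+w_t)$ with $k_s=j$. The seminorm $|\cdot|_j$ is bounded by $\|\cdot\|$, so
\[
|v_t|_j\le|v_{s+1}|_j+\|v_t-v_{s+1}\|\le\sum_{i=t}^{t+w_t-1}\{d_i+(A+1)e_i\}.
\]
Bound the sum by the maximal functions, square, and average over $j$.
\end{proof}

\begin{lem}\label{lem:max}
Let $c_0=144(A+2)^2$. For any $r_a,\dots,r_{b-1}\in H_{-1}$,
\[
E\max_{a\le m<b}\Big|\sum_{t=a}^mr_t(X_t)\Big|^2\le c_0H,\qquad H=\sum_{t=a}^{b-1}w_t^2\|r_t\|_{-1}^2 .
\]
\end{lem}

\begin{proof}
For $v=(v_a,\dots,v_{b-1})$, set $v_t=0$ for $t\ge b$, and put
\[
\Delta_t=v_{t+1}(X_{t+1})-v_t(X_t),\qquad
\mathcal D(v)=\sum_{t=a}^{b-1}E\Delta_t^2=\sum_{t=a}^{b-1}(d_t^2+e_t^2).
\]
Since $\|v_t\|\le\sum_{s\ge t}(E\Delta_s^2)^{1/2}$, the form $\mathcal D$ defines an equivalent Hilbert norm on $(L^2)^{b-a}$. Let $v$ represent the functional $v'\mapsto\sum_t\ip{r_t}{v'_t}$ in this inner product. By Lemma~\ref{lem:tel} and the maximal inequality,
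\[
\mathcal D(v)=\sum_t\ip{r_t}{v_t}\le\sum_t\|r_t\|_{-1}\cE(v_t)^{1/2}\le2(A+2)\{H\mathcal D(v)\}^{1/2}.
\]
Thus $\mathcal D(v)\le4(A+2)^2H$.

Summation by parts in the representing identity gives $r_t(X_t)=E(\Delta_{t-1}-\Delta_t\mid X_t)$, where $\Delta_{a-1}=0$. Hence
\[
\sum_{t=a}^mr_t(X_t)=\sum_{t=a}^{m-1}\{\Delta_t-E(\Delta_t\mid X_t)\}-\sum_{t=a}^{m-1}\{\Delta_t-E(\Delta_t\mid X_{t+1})\}-E(\Delta_m\mid X_m).
\]
By the Markov property, the first sum has martingale differences as terms and the second has reverse martingale differences. Doob's inequality bounds the $L^2$ norms of their maxima over $m$ by $2\mathcal D(v)^{1/2}$ and $3\mathcal D(v)^{1/2}$. For the second bound, write each partial sum as the total minus a tail. The maximum of the last term has norm at most $\mathcal D(v)^{1/2}$, since a maximum of squares is at most their sum. The left side of the lemma is therefore at most $36\mathcal D(v)$.
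\end{proof}

\begin{lem}\label{lem:lln}
If $W<\infty$ and $\{q_t\}$ is relatively compact in $L^1(\pi)$, then
\[
E\Big|M^{-1}\sum_{t<M}\{q_t(X_t)-\pi(q_t)\}\Big|\to0 .
\]
\end{lem}

\begin{proof}
Given $\epsilon>0$, choose $r_t$ from a finite subset of $H_{-1}$ so that $\pi|q_t-\pi(q_t)-r_t|\le\epsilon$ for all $t$. By Lemma~\ref{lem:max}, the expectation is at most $\epsilon+O(M^{-1/2})$.
\end{proof}

\begin{lem}\label{lem:cpt}
Assume \ref{cpt}. If $\mathcal C$ is relatively compact in $L^2$, or in $H_{-1}$, then so is $\{\Pi_kv:k\in\cK,\ v\in\mathcal C\}$, in the same space.
\end{lem}

\begin{proof}
The maps $I-\Pi_k:L^2\to H_{-1}$ have norm at most $A$. Apply \ref{cpt} to the points of a finite $\epsilon$-net for $\mathcal C$ in $L^2$. This shows that $\{v-\Pi_kv:k\in\cK,\ v\in\mathcal C\}$ is totally bounded in $H_{-1}$, and hence also in $L^2$.
\end{proof}

\section{Proofs of Propositions, Theorems and Corollaries}

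We will use the Poisson equation on a finite horizon. Given $g_a,\dots,g_{b-1}\in L^2$, put
\begin{equation}\label{eq:rec}
h_b=0,\qquad h_t=g_t+\Pi_{(t)}h_{t+1},\qquad e_t=|h_{t+1}|_{k_t}.
\end{equation}
Then $\sum_tg_t(X_t)=h_a(X_a)+\sum_t\{h_{t+1}(X_{t+1})-\Pi_{(t)}h_{t+1}(X_t)\}$. Orthogonality of these terms gives the first identity below, and summing \eqref{eq:rec} gives the second:
\begin{equation}\label{eq:ids}
E\Big\{\sum_tg_t(X_t)\Big\}^2=\|h_a\|^2+\sum_te_t^2,\qquad
\sum_tg_t=h_a+\sum_t(I-\Pi_{(t)})h_{t+1}.
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:pois}]
It suffices to treat scalar $g$. Fix $L$ and put $g_t=g\,I(w_t\le L)$. Define
\[
h_t^0=0,\qquad h_t^{n+1}=g_t+\Pi_{(t)}h_{t+1}^n,\qquad z_t^n=h_t^n/n,\qquad u_t^n=n^{-1}\sum_{i=0}^{n-1}h_t^i .
\]
Averaging the recursion gives
\begin{equation}\label{eq:fejer}
u_t^n-\Pi_{(t)}u_{t+1}^n=g_t-z_t^n .
\end{equation}

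The function $h_t^n$ is the initial value of \eqref{eq:rec} on $[t,t+n)$. By Lemma~\ref{lem:max} and the first identity in \eqref{eq:ids}, on that window
\[
\|h_t^n\|^2+\sum_se_s^2\le c_0L^2n\|g\|_{-1}^2 .
\]
The second identity and \eqref{eq:flux} give $\|h_t^n\|_{-1}\le n\|g\|_{-1}+A(n\sum_se_s^2)^{1/2}$. Thus there is a constant $c_L$ such that, for all $t$ and $n$,
\[
\|z_t^n\|\le c_Ln^{-1/2},\qquad\|z_t^n\|_{-1}\le c_L .
\]

By Lemma~\ref{lem:cpt} and induction on $n$, each set $\mathcal Z_n=\{z_t^n:t\ge0\}$ is relatively compact in $H_{-1}$. For $y=\Lambda u$ we have $\sup_{z\in\mathcal Z_n}|\ip yz_{-1}|\le c_Ln^{-1/2}\|u\|$. Such $y$ are dense, and the sets $\mathcal Z_n$ are uniformly bounded in $H_{-1}$. Hence
\[
\sup_{z\in\mathcal Z_n}|\ip yz_{-1}|\to0\qquad(n\to\infty),
\]
uniformly for $y$ in any relatively compact subset of $H_{-1}$.

Given $m$, we can therefore choose $n_1<\dots<n_m$ successively so that $|\ip z{z'}_{-1}|\le1/m$ whenever $z\in\mathcal Z_{n_i}$, $z'\in\mathcal Z_{n_j}$ and $i\ne j$. Put $u_t=m^{-1}\sum_iu_t^{n_i}$ and $z_t=m^{-1}\sum_iz_t^{n_i}$. Then $\|z_t\|_{-1}^2\le(c_L^2+1)/m$ for every $t$, and \eqref{eq:fejer} gives $r_t=g\,I(w_t>L)+z_t$.

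By Lemma~\ref{lem:max}, the required inequality holds with $\delta_t=c_0w_t^2\|r_t\|_{-1}^2$. Moreover,
\[
M^{-1}\sum_{t<M}\delta_t\le2c_0\|g\|_{-1}^2M^{-1}\sum_{t<M}w_t^2I(w_t>L)+2c_0W(c_L^2+1)/m .
\]
Choose $L$ by \ref{ui}, and then $m$, to make this at most $\epsilon$ for all $M$. The $u_t$ form a relatively compact set by Lemma~\ref{lem:cpt}, and we can take $D=n_m+L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Clearly (c) implies (b).

\medskip\noindent\emph{(a) implies (c), for $X_0\sim\pi$.}
Fix $\epsilon>0$ and take $u_t$ from Proposition~\ref{prop:pois}. The functions $v_t=(u_{t+1},f_{(t)})$ form a relatively compact subset of $L^2$. Choose $\tilde v_t$ from a finite set of bounded functions, as a function of $v_t$, with $\pi|v_t-\tilde v_t|^2\le\epsilon$. Put
\[
D_t=\tilde v_t(X_{t+1})-\Pi_{(t)}\tilde v_t(X_t),\qquad Z_J=\sum_{t\in J}D_t,\qquad Z_M=Z_{[0,M)} .
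\]
For $J=[a,b)$, the difference $Y_J-Z_J$ is the sum of three terms: the boundary term $(u_a(X_a)-u_b(X_b),0)$, the residual sum $(\sum_{t\in J}r_t(X_t),0)$, and the martingale formed from $v_t-\tilde v_t$. So, for a constant $c_\epsilon$,
\begin{equation}\label{eq:app}
E|Y_J-Z_J|^2\le c_\epsilon+3\sum_{t\in J}(\delta_t+\epsilon),\qquad E|Y_M-Z_M|^2\le c_\epsilon+6\epsilon M .
\end{equation}
In particular $\Gamma_M$ is bounded.

The $D_t$ are uniformly bounded martingale differences. Their conditional covariances are $q_t(X_t)$, where
\[
q_t=\Pi_{(t)}(\tilde v_t\tilde v_t^T)-(\Pi_{(t)}\tilde v_t)(\Pi_{(t)}\tilde v_t)^T .
\]
Let $G_M=M^{-1}\sum_{t<M}\pi(q_t)=M^{-1}E(Z_MZ_M^T)$. By Lemmas~\ref{lem:cpt} and~\ref{lem:lln},
\begin{equation}\label{eq:qv}
M^{-1}\sum_{t<M}q_t(X_t)-G_M\to0\quad\text{in }L^1 .
\end{equation}
A martingale with uniformly bounded differences satisfies the CLT along any subsequence on which its averaged conditional variances converge in probability to a constant \citep[Corollary 3.1]{HH}. Hence $M^{-1/2}Z_M\approx N(0,G_M)$. For any vector $\xi$, \eqref{eq:app} gives
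\begin{equation}\label{eq:GG}
\limsup_M\big|(\xi^T\Gamma_M\xi)^{1/2}-(\xi^TG_M\xi)^{1/2}\big|\le|\xi|(6\epsilon)^{1/2}.
\end{equation}
The functions $e^{ix}$ and $e^{-x^2/2}$ are $1$-Lipschitz, so
\[
\limsup_M\big|E\exp(i\xi^TY_M/M^{1/2})-\exp(-\xi^T\Gamma_M\xi/2)\big|\le2|\xi|(6\epsilon)^{1/2}.
\]
Now let $\epsilon\to0$.

\medskip\noindent\emph{Admissible initial laws.}
Given $\eta>0$, there are $t_0$ and $\kappa<\infty$ such that the law of $X_{t_0}$ is within $\eta$, in total variation, of a probability measure $\nu'\le\kappa\pi$. Let $P'$ be the law of $(X_t)_{t\ge t_0}$ started from $\nu'$ at time $t_0$. It is at most $\kappa$ times the stationary law. Under $P'$ the $D_t$, $t\ge t_0$, are still martingale differences. Also \eqref{eq:qv} remains valid with the first $t_0$ terms omitted, and \eqref{eq:app} holds for $J=[t_0,M)$ with an extra factor $\kappa$.

The preceding argument therefore gives $M^{-1/2}Y_{[t_0,M)}\approx N(0,\Gamma_M)$ under $P'$. The omitted sum $Y_{[0,t_0)}$ is finite almost surely. Under the original initial law, the difference of characteristic functions thus has upper limit at most $2\eta$. Let $\eta\to0$.

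\medskip\noindent\emph{(b) implies (a).}
Since $E|N_M|^2=O(M)$, the sequence $M^{-1/2}S_M$ is tight. We may take $g$ scalar. The family $M^{-1/2}(S_M-S_t)$, $0\le t\le M$, is tight as well. So there is $\xi>0$ such that, with $\theta=\xi M^{-1/2}$,
\begin{equation}\label{eq:half}
\operatorname{Re}E\exp\{i\theta(S_M-S_t)\}\ge1/2\qquad(0\le t\le M).
\end{equation}
Put $\psi_t=1$ for $t\ge M$ and $\psi_t=e^{i\theta g}\Pi_{(t)}\psi_{t+1}$ for $t<M$. Then $|\psi_t|\le1$, and $\pi(\psi_t)$ is the expectation in \eqref{eq:half}. In the notation of Lemma~\ref{lem:tel},
\[
d_t\le\eta_M:=\|1-e^{-i\theta g}\|\to0,\qquad
\sum_te_t^2=\sum_{t<M}(\|\psi_{t+1}\|^2-\|\psi_t\|^2)\le1 .
\]
Let $\bar\psi_M=M^{-1}\sum_{t<M}\psi_t$. Lemma~\ref{lem:tel} and the maximal inequality give
\[
\cE(\bar\psi_M)^{1/2}\le W^{1/2}\{\eta_M+2(A+1)M^{-1/2}\}\to0 .
\]
Along a subsequence, $\bar\psi_M$ converges weakly in $L^2$. Since $|\bar\psi_M|\le1$, it also converges against every integrable function. The limit has $\cE=0$ by lower semicontinuity, so it is a constant $c$. By \eqref{eq:half}, $|c|\ge1/2$.

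Summing the identities $(1-e^{-i\theta g})\psi_t=\psi_t-\Pi_{(t)}\psi_{t+1}$ gives
\[
M(1-e^{-i\theta g})\bar\psi_M=\psi_0-1+\sum_{t<M}(I-\Pi_{(t)})\psi_{t+1}.
\]
Let $u$ be bounded and real, with $ug$ integrable. Integrate against $u$ and use \ref{sec}:
\[
\big|\pi\{M^{1/2}(1-e^{-i\theta g})\,u\,\bar\psi_M\}\big|\le2M^{-1/2}\|u\|+A\cE(u)^{1/2}.
\]
By dominated convergence, $M^{1/2}(1-e^{-i\theta g})u\to i\xi gu$ in $L^1$. Hence
\[
|\pi(gu)|\le(2A/\xi)\,\cE(u)^{1/2}.
\]
Taking $u=g\,I(|g|\le n)$ and using $\cE(u)\le\|u\|^2$ shows that $g\in L^2$. The inequality then holds for all bounded $u$, and by density for all $u\in L^2$. This is (a).

\medskip\noindent\emph{Weights and variance bounds.}
The limit for $S_M^C$ follows from (c) by linearity. Since $\Gamma_M$ is positive semidefinite, $U_MU_M^\dagger V_M=V_M$. Therefore
\[
\Sigma_{M,C}-\Sigma_{M,\tilde C_M}=(C-\tilde C_M)^TU_M(C-\tilde C_M)\ge0 .
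\]
The upper bound in \eqref{eq:two} is Lemma~\ref{lem:max}. For the lower bound, apply \eqref{eq:ids} on $[0,M)$ with $g_t=g$. By \ref{sec} and the Cauchy--Schwarz inequality,
\[
M^2\ip gu^2\le\{\|u\|^2+A^2M\cE(u)\}\,M\Sigma_M .
\]
Divide by $M^2$, let $M\to\infty$, and take the supremum over $u$ with $\cE(u)\le1$.

\medskip\noindent\emph{The functional limit.}
Suppose $\cK$ is finite and word frequencies exist. Since $q_t$ is determined by $(k_t,\dots,k_{t+D+1})$, the sequence $G_M$ has a limit $G^\epsilon$. By \eqref{eq:GG}, $\Gamma_M$ converges to $\Gamma=\lim_{\epsilon\to0}G^\epsilon$. By \eqref{eq:qv} and the functional CLT for martingales \citep[Theorem 7.1.4]{EK}, $M^{-1/2}Z_{\lfloor Ms\rfloor}$ converges to a Brownian motion with covariance $G^\epsilon$.

The $u_t$ take finitely many values in $L^2$, so $E\max_{m\le M}|u_m(X_m)|^2=o(M)$. Proposition~\ref{prop:pois} and Doob's inequality then give
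\[
\limsup_MM^{-1}E\max_{m\le M}|Y_m-Z_m|^2\le15\epsilon .
\]
Let $\epsilon\to0$. Admissible initial laws are handled through $P'$ as above.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:sol}]
Condition (a) does not involve the schedule. Put $|v|_Q^2=\|v\|^2-\|Qv\|^2$. Convexity and \ref{sec} give
\[
\cE(v)\le|v|_Q^2\le2\ip v{(I-Q)v}\le2A\cE(v),\qquad|\ip u{v-Qv}|\le A|u|_Q|v|_Q .
\]
Thus the single kernel $Q$ satisfies \ref{erg}--\ref{ui}, with the same space $H_{-1}$, and Theorem~\ref{thm:main} applies to it too. Finally, $\Lambda^{1/2}L^2$ contains every centered function in $L^2$ exactly when $\Lambda$ is bounded below on those functions.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:sharp}]
Let $\pi=N(0,I_2)$, and let $\omega_\theta$ be the unit vector making $\theta$ right angles with the first axis. The Gibbs kernel $\Pi_\theta$ keeps $\omega_\theta^Tx$ and resamples the orthogonal component. It depends only on $\theta$ modulo $2$. Take $\theta=0$ and $\theta=1$ as the basic kernels.

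Independence of the coordinates gives $\cE(u)\ge\var_\pi(u)/2$. Thus $H_{-1}$ consists of all centered functions in $L^2$, with an equivalent norm, and \ref{erg} and \ref{sec} hold. Assumption \ref{cpt} holds because $\theta\mapsto\Pi_\theta v$ is periodic and continuous in $L^2$.

For $n=2,4,8,\dots$ and $0\le s<n^2$, use $\theta=s/n$ at time $n^4+s$. At all other times $t$, use $\theta=t$ modulo $2$. Then $w_t\le2n+2$ during the stretch indexed by $n$ and at the step before it, and $w_t=2$ otherwise. Hence
\[
\sum_{t<M}w_t^2\le4M+\sum_{n:\,n^4\le M}(n^2+1)(2n+2)^2=O(M),
\]
the last sum being over powers of two. So $W<\infty$.

Let $g(x)=|x|^2-2$ and $M=n^4+n^2$. The vector $(X_0,\dots,X_{M-1})$ is Gaussian. Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of its covariance matrix. Then $S_M$ has the law of $\sum_i\lambda_i(\chi_i^2-1)$ with independent standard normal $\chi_i$, so
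\[
ES_M^3=8\sum_i\lambda_i^3,\qquad ES_M^4\le15(ES_M^2)^2=O(M^2).
\]
The last bound uses Lemma~\ref{lem:max}.

The variables $\omega_{s/n}^TX_{n^4+s}$, $0\le s<n^2$, form a stationary autoregression of order one with unit variance and coefficient $\omega_0^T\omega_{1/n}=1-O(n^{-2})$. Their pairwise correlations are therefore at least some $c>0$ that does not depend on $n$. Their sum divided by $n$ is a linear functional of $(X_0,\dots,X_{M-1})$ with norm one and variance at least $cn^2$. Thus $\lambda_1\ge cn^2$.

Along these $M$, the variables $M^{-1/2}S_M$ have mean zero, bounded fourth moments, and third moments bounded away from zero. Subsequential limits exist, and none is normal.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:finite}]
Put
\[
B_m=\sum_{t<m}\{f_{(t)}(X_t)-\Pi_{(t)}f_{(t)}(X_{t+1})\}.
\]
By reversibility its terms are reverse martingale differences, so $E(B_s\mid X_s)=0$. The equation for $f_k$ gives
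\[
B_m=N_m+\phi(X_0)-\phi(X_m).
\]
Since also $E(N_M-N_s\mid X_s)=0$, for $s\le M$ we obtain
\begin{align*}
E(N_M\mid X_s)&=\phi(X_s)-E\{\phi(X_0)\mid X_s\},\\
E(B_M\mid X_s)&=\phi(X_s)-E\{\phi(X_M)\mid X_s\}.
\end{align*}
The first identity gives the formula for $V_M$. A term of $N_M$ or $B_M$ that uses $\Pi_k$ has covariance $\pi\{(f_k+\Pi_kf_k)(f_k-\Pi_kf_k)^T\}$, by reversibility. This gives the formula for $U_M$.

Now let $\phi=g$, so that $R_M=S_M-B_M$. By taking linear combinations we may assume that $g$ is scalar. The second identity gives $2E(B_MS_M)=\sum_{t<M}E\{g(X_t)-g(X_M)\}^2$. Conditioning on $(X_{t+1},\dots,X_M)$,
\[
E\{g(X_t)-g(X_M)\}^2=\ip g{(I-\Pi_{(t)}^2)g}+E\{\Pi_{(t)}g(X_{t+1})-g(X_M)\}^2 .
\]
Let $F(\lambda)=1-\lambda^2-(1-\lambda)/(1+\lambda)$. Since $f_k=(I+\Pi_k)^{-1}g$,
\begin{align*}
\var(S_M)-\var(R_M)&=2E(B_MS_M)-EB_M^2\\
&=\sum_{t<M}\Big[\ip g{F(\Pi_{(t)})g}+E\{\Pi_{(t)}g(X_{t+1})-g(X_M)\}^2\Big].
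\end{align*}
This is nonnegative because $F\ge0$ on $[0,1]$.

For Gibbs kernels $F(\Pi_k)=0$ and $\Pi_kf_k=\Pi_kg/2$. Also $\Pi_{(t)}g(X_{t+1})=\Pi_{(t)}g(X_t)$ almost surely. This identifies $R_M$ and proves \eqref{eq:RB}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:est}]
First let $X_0\sim\pi$, and use the notation of the proof of Theorem~\ref{thm:main}. By \eqref{eq:app} and $\sum_J|J|^2\le\ell M$,
\[
M^{-1}\sum_JE|\hat Y_J-Z_J|^2\le2c_\epsilon(\ell^{-1}+M^{-1})+12\epsilon+2\ell M^{-2}E|S_M|^2=12\epsilon+o(1).
\]
The matrices $Z_JZ_J^T-\sum_{t\in J}q_t(X_t)$ are martingale differences indexed by the batches. Since the $D_t$ are bounded, Burkholder's inequality shows that their entries have second moments $O(\ell^2)$. Their sum divided by $M$ therefore has mean square $O(\ell/M)$.

With \eqref{eq:qv}, this gives $M^{-1}\sum_JZ_JZ_J^T-G_M\to0$ in $L^1$. The Cauchy--Schwarz inequality and \eqref{eq:GG} now give $\limsup_ME|\hat\Gamma_M-\Gamma_M|=O(\epsilon^{1/2})$. Let $\epsilon\to0$.

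For an admissible initial law, take $t_0$ and $P'$ as before. Let $\hat\Gamma'_M$ be the estimate computed with the first $t_0$ terms of $Y_M$ set to zero. The resulting changes in the $\hat Y_J$ have sum of squares at most $4|Y_{[0,t_0)}|^2$ once $\ell\ge t_0$. Thus $\hat\Gamma_M-\hat\Gamma'_M\to0$ on any event where either sequence is bounded, and the same holds in probability. It follows that $\hat\Gamma'_M-\Gamma_M\to0$ in probability under the stationary law, and hence under $P'$. Under the given initial law, the probability that $|\hat\Gamma_M-\Gamma_M|$ exceeds a fixed positive number then has upper limit at most $\eta$. Let $\eta\to0$.

Under the eigenvalue condition, $\tilde C_M$ is bounded and $\hat C_M-\tilde C_M\to0$ in probability. Since $M^{-1/2}N_M$ is tight, Theorem~\ref{thm:main}(c) gives the stated limit. The last pair of estimates is consistent by \eqref{eq:UV} and Lemma~\ref{lem:lln}, with the same transfer through $P'$.
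\end{proof}

\end{document}
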